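# A short proof of Gamarnik's limit theorem for sparse random linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik proved that a random linear program with $n$ variables and $cn$ constraints, each on $K$ variables, has optimal value $f(c)n+o(n)$ with high probability. We give a short elementary proof of the full theorem. Running $T$ steps of subgradient descent approximates the optimal value with expected error $O(n/\sqrt T)$. The resulting cost is a sum of terms that each depend on a neighbourhood of radius $T$, and the expectation of such a term converges. The proof also gives explicit two-sided approximations to $f(c)$.

## 1. The theorem

Fix the following data:

- an integer $K\ge1$ and a bounded interval $I=[\alpha,\beta]$;
- a finite nonempty collection $\mathcal C$ of pairs $(a,b)\in\mathbb R^K\times\mathbb R$;
- the law of a bounded real random variable $W$;
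- weights $w_x\ge0$ and $w_\psi>0$.

A *constraint* is an ordered $K$-tuple of variables together with a *mark* $(a,b,W)$. In a random constraint, the tuple is drawn uniformly from $\{1,\dots,n\}$, the pair $(a,b)$ is drawn uniformly from $\mathcal C$, and $W$ is drawn from its law, all independently. The entries of the tuple may be sampled with or without replacement; the proof covers both cases.

Let $G(n,m)$ consist of $m$ independent random constraints. If constraint $j$ has tuple $(i_{j1},\dots,i_{jK})$ and mark $(a_j,b_j,W_j)$, put
$$
\ell_j(x)=\sum_{k=1}^K a_{jk}\,x_{i_{jk}}-b_j-W_j .
$$
For $m=\lfloor cn\rfloor$, define
$$
V_n=\min\Big\{w_x\sum_{i=1}^n x_i+w_\psi\sum_{j=1}^m\psi_j\ :\ x\in I^n,\ \ \psi_j\ge \ell_j(x),\ \ \psi_j\ge0\Big\}.
$$
This is the quantity $\mathcal{GLP}(n,c)$ of [1].

**Theorem** (Gamarnik [1, Theorem 1]). *For every $c\ge0$ there is a constant $f(c)$ such that, for every $\varepsilon>0$,*
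$$
\mathbb P\big(|V_n/n-f(c)|>\varepsilon\big)\to0\qquad(n\to\infty).
$$

The statement in [1] also says that $f(c)\ge0$. This is immediate when $w_x\alpha\ge0$, as in both applications there. It cannot hold in general, since $f(0)=w_x\alpha$.

## 2. Previous work and what is new

The only proof of the full theorem that I know of is Gamarnik's [1, Sections 4–7], which follows Aldous's method for the assignment problem [2]. It has four stages:

1. Pass to a subsequence attaining $\liminf \mathbb EV_n/n$.
2. Use tightness and diagonalisation to construct consistent limit laws for optimal solutions on Poisson trees.
3. Take conditional expectations given finite neighbourhoods, and use martingale convergence to show that conditioning around adjacent roots gives nearly the same answer.
4. Transfer these conditional expectations to all large instances and bound the errors.

Two other general methods are relevant. Interpolation [3, 4] gives limits for many sparse models, but it needs a hypothesis on the interaction that is different from convexity in $x$ and is not assumed here. Local approximation algorithms exist for packing and covering programs (Kuhn, Moscibroda and Wattenhofer [5]) and, by reduction to these, for the basic relaxation of bounded-degree constraint problems (Yoshida [6]). To use them here one would need their analysis, a reduction to remove coefficients of mixed sign, and a truncation of the degrees.

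**What is new** is a proof in which one deterministic telescoping inequality (Lemma 1) replaces all four stages above. It needs no subsequences, limit laws of optimisers, martingale convergence, duality, smoothing or degree truncation. The two remaining ingredients, convergence of neighbourhood statistics and concentration, are also needed in [1]. We prove the first by a short induction (Lemma 2). For the second we quote the standard bounded differences inequality. As a by-product we obtain explicit approximations to $f(c)$ with an error bound, whereas [1] proves only existence.

The tools themselves are classical. Lemma 1 is the textbook estimate for the projected subgradient method [7; 8, Section 3.1]. Lemma 2 is a form of the familiar Poisson local limit. Estimating an optimum through a local algorithm is an established idea; see Parnas and Ron [9]. Rebeschini and Tatikonda [10] localise gradient descent for network optimisation. Montanari and Ren [11] use Langevin dynamics in a similar way to show that certain Ising free energies are local.

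## 3. The proof

If $c=0$ then $V_n=w_x\alpha n$, so assume $c>0$. The best choice of $\psi_j$ is $\ell_j(x)_+=\max(\ell_j(x),0)$. Hence
$$
V_n=\min_{x\in I^n}F(x),\qquad F(x)=w_x\sum_i x_i+w_\psi\sum_j\ell_j(x)_+ .
$$
Let $d_i$ be the number of constraints containing variable $i$. Choose constants $L,M>0$, depending only on the fixed data, such that always
$$
w_x\le L,\qquad w_\psi\sum_k|a_{jk}|\le L,\qquad w_\psi\,\ell_j(x)_+\le M\quad(x\in I^n).
$$

### Step 1. Descent nearly finds the optimum

Fix an integer $T\ge1$ and put $\eta=1/\sqrt T$. For real $u$, let $\operatorname{clip}(u)$ be the point of $I$ nearest to $u$. Define
$$
g_i(x)=w_x+w_\psi\sum_{j:\ \ell_j(x)>0}\frac{\partial \ell_j}{\partial x_i},
$$
and run the iteration
$$
x_i^0=\alpha,\qquad x_i^{t+1}=\operatorname{clip}\big(x_i^t-\eta\, g_i(x^t)\big).\tag{1}
$$
Only constraints containing $i$ contribute to $g_i$, so $|g_i(x)|\le L(1+d_i)$.

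**Lemma 1.** *For every realisation of the constraints,*
$$
0\le\frac1T\sum_{t=0}^{T-1}F(x^t)-V_n\le\frac{n(\beta-\alpha)^2+L^2\sum_i(1+d_i)^2}{2\sqrt T}.
$$

*Proof.* The first inequality holds because $x^t\in I^n$. For the second, let $x^*$ minimise $F$ on $I^n$. For any $x$, the affine function
$$
y\mapsto w_x\sum_i y_i+w_\psi\sum_{j:\ \ell_j(x)>0}\ell_j(y)
$$
has gradient $g(x)$, is at most $F$ everywhere, and equals $F$ at $x$. Therefore $F(x)-V_n\le\langle g(x),x-x^*\rangle$. Clipping does not increase the Euclidean distance to $x^*$, so
$$
\begin{aligned}
\|x^{t+1}-x^*\|^2&\le\|x^t-x^*-\eta g(x^t)\|^2\\
&\le\|x^t-x^*\|^2-2\eta\big(F(x^t)-V_n\big)+\eta^2L^2\sum_i(1+d_i)^2 .
\end{aligned}
$$
Sum over $0\le t<T$, use $\|x^0-x^*\|^2\le n(\beta-\alpha)^2$ and $\eta^2T=1$, and divide by $2\eta T=2\sqrt T$. ∎

### Step 2. Local expectations converge

An *instance* $G$ is any finite multiset of constraints whose variables are positive integers. For a set $S$ of variables, put $N_0(G,S)=\varnothing$. Let $N_{r+1}(G,S)$ consist of the constraints containing a variable that lies in $S$ or occurs in $N_r(G,S)$.

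Call a measurable function $h(G)$ *$r$-local at $S$* if it depends only on $N_r(G,S)$ and is unchanged when the variables outside $S$ are permuted.

**Lemma 2.** *Let $h$ be $r$-local at $S=\{1,\dots,s\}$. Suppose that $|h|\le C(1+d)$, where $C$ is a constant and $d$ is the number of constraints meeting $S$. Then $\mathbb E\,h(G(n,m))$ has a finite limit as $n\to\infty$ and $m/n\to c$.*

*Proof.* We use induction on $r$, for all $s$ and $h$ at once. If $r=0$ or $s=0$, then $h$ is constant. Otherwise split $G(n,m)$ into the constraints $A$ that meet $S$ and the rest, $G'$.

A given entry of a random constraint lies in $S$ with probability $s/n$. Two given entries both do so with probability $O(n^{-2})$. Thus $d=|A|$ is binomial with parameters $m$ and $p=Ks/n+O(n^{-2})$. For each $q$, the probability $\mathbb P(d=q)$ converges to its Poisson$(cKs)$ value. It is also at most $(mp)^q/q!$, and $mp$ is bounded. By dominated convergence, it suffices to show that $\mathbb E[h\mid d=q]$ converges for each fixed $q$.

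Given $d=q$, the function $h$ is bounded, $A$ and $G'$ are independent, and $G'$ is a copy of $G(n-s,m-q)$ on the variables $s+1,\dots,n$. With probability $1-O(1/n)$, each constraint of $A$ has exactly one entry in $S$, and the other $(K-1)q$ entries of $A$ are distinct. We condition on this event, which changes the expectation by $o(1)$.

Permute the variables $s+1,\dots,n$, by a rule depending only on $A$, so that these other entries become, in order, the elements of
$$
S'=\{s+1,\dots,s+(K-1)q\}.
$$
This preserves the value of $h$, the law of $G'$, and the independence of $G'$ from $A$. The law of $A$ now does not depend on $n$ or $m$: each of its constraints independently has a random mark and a uniform element of $S$ in a uniform position.

For fixed $A$ we have
$$
N_r(A\cup G',S)=A\cup N_{r-1}(G',S').
$$
So $G'\mapsto h(A\cup G')$ is bounded and $(r-1)$-local at $S'$. Since $(m-q)/(n-s)\to c$, its expectation converges by the induction hypothesis, applied after shifting the variable names by $s$. Averaging over $A$, by bounded convergence, completes the induction. ∎

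### Step 3. Conclusion

The rule (1) does not involve $n$ and treats all variables alike. It computes $x_i^{t+1}$ from $x_i^t$, the constraints containing $i$, and the time-$t$ values of their variables. By induction, $x_i^t$ is $t$-local at $\{i\}$.

Charge each constraint to its first variable, and set
$$
h_i=\frac1T\sum_{t=0}^{T-1}\Big(w_xx_i^t+w_\psi\sum_{j:\ i_{j1}=i}\ell_j(x^t)_+\Big),
\qquad\text{so that}\qquad
\sum_{i=1}^n h_i=\frac1T\sum_{t=0}^{T-1}F(x^t).
$$
Then $h_1$ is $T$-local at $\{1\}$, and $|h_1|\le w_x\max(|\alpha|,|\beta|)+Md_1$. By Lemma 2, $\mathbb Eh_1$ tends to a finite limit $f_T$ as $n\to\infty$.

Each $d_i$ is binomial with mean at most $cK$, so
$$
\mathbb E(1+d_i)^2\le cK+(1+cK)^2\le(2+cK)^2 .
$$
Take expectations in Lemma 1 and divide by $n$. Since $\mathbb Eh_i=\mathbb Eh_1$ by symmetry, we obtain
$$
0\le \mathbb Eh_1-\frac{\mathbb EV_n}{n}\le\frac{\kappa}{\sqrt T},
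\qquad \kappa=\frac{(\beta-\alpha)^2+L^2(2+cK)^2}{2}.
$$
Letting $n\to\infty$ gives
$$
f_T-\frac{\kappa}{\sqrt T}\ \le\ \liminf_{n}\frac{\mathbb EV_n}{n}\ \le\ \limsup_{n}\frac{\mathbb EV_n}{n}\ \le\ f_T.\tag{2}
$$
As $T$ is arbitrary, $\mathbb EV_n/n$ converges. Call its limit $f(c)$.

Finally, we use the bounded differences inequality [12]. It says that if $Z$ is a function of $m$ independent inputs, and changing one input changes $Z$ by at most $M$, then
$$
\mathbb P(|Z-\mathbb EZ|\ge u)\le2\exp\big(-2u^2/(mM^2)\big)\qquad(u>0).
$$
Replacing one constraint changes $F$ by at most $M$ at every point of $I^n$, so it changes $V_n$ by at most $M$. Take $Z=V_n$ and $u=\varepsilon n/2$. For all large $n$ we get
$$
\mathbb P\big(|V_n/n-f(c)|>\varepsilon\big)\le2\exp\big(-\varepsilon^2n/(2cM^2)\big).
$$
This proves the theorem. ∎

## 4. Consequences

Nothing in this section is needed for the theorem.

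### Approximating the limit

Unrolling the induction in Lemma 2 identifies $f_T$. Start with a root variable and attach a Poisson$(cK)$ number of constraints to it. Each has an independent mark, the root in a uniform position, and $K-1$ new variables. Repeat independently at each new variable, to depth $T$. Then $f_T$ is the expectation of $h_{\rm root}$ when (1) is run on this finite tree. By (2),
$$
f_T-\kappa/\sqrt T\le f(c)\le f_T\qquad\text{for every }T\ge1 .
$$

### The linear phase transition

For completeness we deduce [1, Theorem 2], following the argument given there. Take $W=0$, $w_x=0$ and $w_\psi=1$, so that $V_n$ is the least possible total violation of the constraints. Consider two conditions.

- **(A)** For all $(a,b)\in\mathcal C$, $k\le K$ and $z\in I$, some $y\in I^K$ has $y_k=z$ and $a\cdot y\le b$.
- **(B)** There are $\nu>0$ and a cover of $I$ by finitely many intervals, say $Q$ of them, with the following property. On each product of $K$ of these intervals, some $(a,b)\in\mathcal C$ satisfies $a\cdot y-b\ge\nu$ throughout. (In [1] the intervals come from a grid.)

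**Corollary.** *There is $c^*\in[0,\infty]$ such that $f(c)=0$ for $c<c^*$ and $f(c)>0$ for $c>c^*$. Condition (A) implies $c^*\ge K^{-2}$. Condition (B) implies $c^*\le8|\mathcal C|\log Q$.*

*Proof.* Adding constraints cannot decrease $V_n$, so $f$ is nondecreasing, and $f(0)=0$. Take $c^*=\sup\{c:f(c)=0\}$.

Assume (A) and $cK^2<1$. Form the bipartite multigraph joining each constraint to its $K$ entries. A constraint contains two prescribed variables in distinct positions with probability at most $K^2/n^2$. So the expected number of cycles through exactly $u\ge1$ constraints is at most
$$
n^um^u(K^2/n^2)^u\le(cK^2)^u.
$$
The expected total number of cycles is therefore $O(1)$. Delete one constraint from each cycle, leaving a forest. Root each tree at a variable and work outwards. Each constraint is reached with exactly one of its variables assigned, so (A) lets us satisfy it. Each deleted constraint costs at most $M$. Hence $\mathbb EV_n=O(1)$ and $f(c)=0$.

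Assume (B), and put $\rho=1/|\mathcal C|$. The intervals give a cover of $I^n$ by $Q^n$ boxes. Fix one box. Each constraint, independently and with probability at least $\rho$, is violated by at least $\nu$ throughout this box. By Chernoff's bound, the probability that fewer than $\rho m/2$ constraints are so violated is at most $e^{-\rho m/8}$. If $\rho c/8>\log Q$, a union bound over the boxes gives $V_n\ge\nu\rho m/2$ with high probability. Hence $f(c)>0$. ∎

Gamarnik's deduction of the limit for maximum-weight $b$-matchings [1, Section 8] uses the theorem only through its statement, so it is unchanged.
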